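\documentclass[a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ub}{\bar{u}}
\newcommand{\rhob}{\bar{\rho}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}
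\newcommand{\av}[1]{\langle#1\rangle}

\title{A short proof of the stability of viscous compressible vortex sheets,\\ with sharp decay rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Xin, Xu and Yuan studied the viscous wave of a compressible vortex sheet of arbitrary amplitude, and stated its asymptotic stability under small periodic or localized perturbations. We give a short proof that treats both kinds of perturbations at once. It uses one energy inequality, and Duhamel's formula for a one-dimensional system with constant coefficients. The proof identifies a mass $M\in\R^4$ that decides how fast the zero mode decays: the rate is $t^{-3/4}$ if $M=0$, and exactly $t^{-1/2}$ otherwise. We exhibit periodic perturbations with $M\neq0$. Thus the rate $t^{-3/4}$, originally stated for all periodic perturbations, is false in general. We prove it in precisely the cases where it holds, together with all the other assertions of the two original theorems.
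\end{abstract}

\section{Introduction}

We consider the isentropic compressible Navier--Stokes system
\begin{equation}\label{NS}
\begin{cases}
\p_t\rho+\dv m=0,\\
\p_t m+\dv(\rho u\otimes u)+\nabla p(\rho)=\Delta_* u:=\mu\Delta u+(\mu+\lambda)\nabla\dv u,
\end{cases}\qquad x\in\R^3,\ t>0,
\end{equation}
with $m=\rho u$, $p(\rho)=\rho^\gamma$, $\gamma>1$, $\mu>0$ and $\mu+\lambda\ge0$. In a suitable Galilean frame, a planar vortex sheet of the Euler equations takes the values $(\rhob,\pm\ub)$ on $\pm x_3>0$, where $\rhob>0$ and $\ub=(\ub_1,\ub_2,0)\ne0$. Without viscosity such a sheet is in general unstable \cite{Miles}, although two-dimensional supersonic sheets persist for a short time \cite{CS}.

\medskip
\emph{Viscous wave.} Viscosity spreads the sheet into the exact solution $(\rhob,U)$ of \eqref{NS}, where
\begin{equation}\label{wave}
U(x_3,t)=\theta(x_3,t)\,\ub,\qquad
\theta=\operatorname{erf}\Big(\frac{x_3}{2}\sqrt{\frac{\rhob}{\mu(t+\Lambda)}}\Big),\qquad \Lambda\ge1 .
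\end{equation}
We perturb it by
\begin{equation}\label{ic}
(\rho,m)(x,0)=(\rhob,\rhob U(x_3,0))+(v_0,w_0)(x)+(\bar\phi_0,\bar\psi_0)(x).
\end{equation}
Here $(v_0,w_0)$ is periodic on $\T^3=(\R/\mathbb Z)^3$ with zero average, and $(\bar\phi_0,\bar\psi_0)$ is a localized function on $\Omega=\T^2\times\R$. The size of the perturbation is
\begin{equation}\label{eps}
\e:=\Lambda^{1/4}\norm{(v_0,w_0)}_{H^4(\T^3)}+\norm{(\bar\phi_0,\bar\psi_0)}_{H^3(\Omega)}+\norm{x_3(\bar\phi_0,\bar\psi_0)}_{L^2(\Omega)}.
\end{equation}
We write $f^\flat=\int_{\T^2}f\,dx_1dx_2$ for the zero mode of $f$, $f^\sharp=f-f^\flat$ for its non-zero mode, and $\av f=\int_{\T^3}f\,dx$.

The wave \eqref{wave} is a viscous contact wave. For the one-dimensional theory of such waves see \cite{LX,HXY,LWX,LL}; recent multi-dimensional results are reviewed in \cite{HLWX}. The stability of \eqref{wave} for arbitrary $\ub$ is the subject of the paper \cite{HXXY} by Huang, Xin, Xu and Yuan. They build an ansatz with a time-dependent shift and close a system of thirteen energy estimates, some of them with Gaussian weights. The decay rates then come from time-weighted estimates, and localized data require a second ansatz.

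Our argument is shorter for two reasons. First, we do not try to arrange zero mass. A bounded anti-derivative of the zero mode always exists, and it solves a constant-coefficient system with a triangular coupling. After three explicit steps are subtracted, Duhamel's formula gives its decay. Second, everything else follows from a single damping inequality applied to first derivatives. It gives the decay of the periodic far fields, the decay of the non-zero mode and the higher-order bounds.

Several ingredients are borrowed. The variable $Z=\Psi-U\Phi$ in Section~\ref{S3} is due to \cite{HXXY}. That paper also integrates only the zero mode, an idea it credits to Yuan. Gluing periodic solutions comes from \cite{XYY}, and carrying excess mass along the characteristics from \cite{Liu}. The cross terms in the appendices are those of \cite{MN,SK}. Combining a damping inequality with linear decay is a known strategy \cite{MZ,DUYZ}; see \cite{YZZ} for linear decay near a constant state on $\Omega$. For other contact waves, anti-derivatives defined through the flux appear in \cite{HLWX}, while bounded anti-derivatives and a lower bound for non-zero acoustic mass appear in \cite{LL}.

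\medskip
Let $(\rho_\pm,m_\pm)$ be the periodic solutions of \eqref{NS} with data $(\rhob,\pm\rhob\ub)+(v_0,w_0)$; see Lemma~\ref{Lper}. Define the \emph{mass} $M=(M_0,M_1,M_2,M_3)$ by
\begin{equation}\label{mass}
M:=\int_\Omega(\bar\phi_0,\bar\psi_0)\,dx+\Big(0,\int_0^\infty\av{f_--f_+}\,dt\Big),\qquad
f_\pm:=\rho_\pm u_{3\pm}u_\pm+p(\rho_\pm)e_3 .
\end{equation}
The second term is the net momentum that flows in from $x_3=\pm\infty$.

\begin{Thm}\label{T1}
There are positive constants $\Lambda_0,\e_0,\alpha_0,C$, depending only on $\rhob,\ub,\gamma,\mu,\lambda$, with the following property. If $\Lambda\ge\Lambda_0$ and $\e\le\e_0$, then \eqref{NS}, \eqref{ic} has a global bounded classical solution, periodic in $(x_1,x_2)$. It is unique among classical solutions for which $\rho,1/\rho,u,\nabla\rho,\nabla u$ are bounded on bounded time intervals. Moreover, $|M|\le C\e$ and
\begin{align}
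\norm{(\rho^\flat,u^\flat)(t)-(\rhob,U(t))}_{L^\infty(\R)}&\le C\e(1+t)^{-3/4}+C|M|(1+t)^{-1/2},\label{dec0}\\
\norm{(\rho^\sharp,u^\sharp)(t)}_{L^\infty(\R^3)}&\le C\e\, e^{-\alpha_0t}.\label{dec1}
\end{align}
If $M\ne0$, then
\begin{equation}\label{low}
\liminf_{t\to\infty}\ t^{1/2}\norm{(\rho^\flat,u^\flat)(t)-(\rhob,U(t))}_{L^\infty(\R)}>0 .
\end{equation}
\end{Thm}

\begin{Thm}\label{T2}
In Theorem~\ref{T1}, suppose that $(\bar\phi_0,\bar\psi_0)=0$. Then $M$ does not depend on $\Lambda$, and $|M|\le C\norm{(v_0,w_0)}_{H^4}^2$. Furthermore:
\begin{itemize}
\item[(i)] if $v_0=0$, then $M=0$;
\item[(ii)] if $\ub_i\neq0$, $v_0=\eta\cos2\pi x_i$ and $w_0=v_0\ub$, then $M_3>0$ for all sufficiently small $\eta\ne0$.
\end{itemize}
\end{Thm}

\begin{Rem}
The localized theorem \cite[Theorem 1.3]{HXXY} is the case $(v_0,w_0)=0$ of Theorem~\ref{T1}. The periodic theorem \cite[Theorem 1.2]{HXXY} concerns the case $(\bar\phi_0,\bar\psi_0)=0$. Our hypotheses are weaker: we need $H^4(\T^3)$ instead of $H^6(\T^3)$, and the weight $|x_3|$ instead of $|x_3|^{3/2}$. Our bounds contain $\e$ in place of $\sqrt{\e_0}$. As in \cite{HXXY}, $|\ub|$ is arbitrary, and the two-dimensional case is included.
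\end{Rem}

\begin{Rem}\label{Rfalse}
One assertion of \cite[Theorem 1.2]{HXXY}, in the version of August 2023, is not proved here, because it is false. That theorem gives the zero mode the rate $t^{-3/4}$ for \emph{every} small periodic perturbation. By Theorem~\ref{T1} this rate holds if and only if $M=0$, and Theorem~\ref{T2}(ii) provides arbitrarily small smooth counterexamples for every $\Lambda\geq\Lambda_0$.

The discrepancy comes from \cite[Lemma 2.2]{HXXY}, according to which the two periodic solutions are Galilean transforms of each other. At $t=0$ this requires $u_+-u_-=2\ub$, whereas the data give
\[
u_+-u_-=\frac{2\rhob\ub}{\rhob+v_0}.
\]
So that lemma holds exactly when $v_0=0$, and in this case we recover the rate $t^{-3/4}$. One may instead change the data so that the lemma becomes true. Our proof covers this as well; see Remark~\ref{Rgal}.
\end{Rem}

\emph{Notations.}
\begin{itemize}
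\item After dividing $\rho,m,p,\mu,\lambda$ by $\rhob$, we assume $\rhob=1$. We put $c=\sqrt{p'(1)}$, $\tilde\mu=2\mu+\lambda$ and $\Gamma=\operatorname{diag}(\mu,\mu,\tilde\mu)$. The constants in $\lesssim$ and $\sim$ depend only on $\rhob,\ub,\gamma,\mu,\lambda$.

\item Vectors in $\R^4$ are written $h=(h_0,\mathbf h)=(h_0,h_1,h_2,h_3)$. For functions with such values,
$X^k:=H^k\times (H^{k+1})^3$ and $Y^k:=H^k\times (H^{k-1})^3$.

\item $|f|_k:=\sup_{y\in\R}\norm f_{H^k(\T^2\times(y,y+1))}$. Summing the Sobolev product estimate over unit cells gives, for $k\ge2$ and $0\le j\le k$,
\begin{equation}\label{prod}
\norm{fg}_{H^j}\lesssim|f|_k\norm g_{H^j},\qquad \norm{fg}_{H^j}\lesssim|f|_j\norm g_{H^k}.
\end{equation}
Also $|A(f)-A(0)|_k\lesssim|f|_k$ if $A$ is smooth and $|f|_k$ is small. These facts are used freely.

\item $\chi$ is a fixed smooth function with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[1,\infty)$. We write $U'=\p_3U$ and $d:=U-(2\chi(x_3)-1)\ub$. By \eqref{wave}, $U_3=0$, $\p_tU=\mu U''$, and for $j\ge1$, $1\le q\le\infty$,
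\begin{equation}\label{Ubd}
\norm{\p_3^jU}_{L^q(\R)}\lesssim(t+\Lambda)^{-\frac j2+\frac1{2q}},\qquad \norm d_{H^3(\R)}\lesssim(t+\Lambda)^{1/4}.
\end{equation}
\end{itemize}

\textbf{Outline of the paper.} Section~\ref{S2} removes the oscillations at infinity. Section~\ref{S3} derives the equations for the remainder and for its anti-derivative. Section~\ref{S4} proves the a priori estimate, and Section~\ref{S5} deduces the theorems. Two linear lemmas are proved in the appendices. The only result we quote is the classical local existence theory.

\section{Construction of the Ansatz}\label{S2}

Put $V=(\phi,\zeta):=(\rho-1,u-U)$ and
\[
\Lc_u(a,b):=\big(\p_ta+u\cdot\nabla a+\dv b,\ \ \p_tb+u\cdot\nabla b+c^2\nabla a-\Delta_*b\big).
\]
Then \eqref{NS} is equivalent to
\begin{equation}\label{eqV}
\Lc_uV=A(\phi)\Dc V+\Kc(V),
\end{equation}
where
\begin{align*}
A(\phi)\Dc V&:=\Big(-\phi\dv\zeta,\ \ (\rho^{-1}-1)\Delta_*\zeta+\big(c^2-p'(\rho)/\rho\big)\nabla\phi\Big),\\
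\Kc(V)&:=\big(0,\ -\zeta_3U'+\mu(\rho^{-1}-1)U''\big).
\end{align*}
The symbol $A(\phi)\Dc V$ stands for a sum of three products. In each of them $A$ is smooth with $A(0)=0$, and $\Dc:X^k\to Y^k$ has constant coefficients and no term of order zero. If $U$ is replaced by a constant $\pm\ub$, then \eqref{eqV} holds with $\Kc=0$.

The next lemma, proved in Appendix~\ref{AA}, is the energy inequality of this paper.

\begin{Lem}\label{Ldamp}
Let $k\in\{2,3\}$. Work either on $\Omega$ with $\Pi y=y^\flat$, or on $\T^3$ with $\Pi y=\av y$. There are $\delta_0,\kappa>0$ and a quadratic form $E(y)\sim\norm y_{H^k}^2$ such that the following holds. If $u$ is bounded, $|\nabla u|_k\le\delta_0$, $y\in C_tH^k\cap L^2_tX^k$ and $\Lc_uy\in L^2_tY^k$, then
\[
\frac d{dt}E(y)+\kappa\norm y_{X^k}^2\lesssim\norm{\Pi y}_{L^2}^2+\norm{\Lc_uy}_{Y^k}^2 .
\]
\end{Lem}

We first use it for the far fields $V_\pm=(\phi_\pm,\zeta_\pm):=(\rho_\pm-1,u_\pm\mp\ub)$. Their decay is well known, but the proof takes only a few lines.

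\begin{Lem}\label{Lper}
There is $\alpha>0$ such that, for small $\norm{(v_0,w_0)}_{H^4}$, the periodic solutions are global, $\av{\phi_\pm}=0$, $\av{\rho_\pm\zeta_\pm}=0$, and
\begin{equation}\label{per}
\norm{V_\pm(t)}_{H^4(\T^3)}\lesssim\norm{(v_0,w_0)}_{H^4}\,e^{-2\alpha t}\le\e\Lambda^{-1/4}e^{-2\alpha t}.
\end{equation}
\end{Lem}

\begin{proof}
We omit the index $\pm$. A unique local solution exists in $C_tH^4\cap L^2_tX^4$ \cite{MN}. Suppose that $\norm V_{H^4}$ stays small. The two averages vanish by conservation of mass and momentum. Hence $\av\zeta=-\av{\phi\zeta}$, and Poincar\'e's inequality gives $\norm V_{H^4}\lesssim\norm{\nabla V}_{H^3}$. By \eqref{eqV},
\[
\Lc_u\p_jV=A(\phi)\Dc\p_jV+\p_j[A(\phi)]\Dc V-\p_j\zeta\cdot\nabla V,
\]
so $\norm{\Lc_u\p_jV}_{Y^3}\lesssim\norm V_{H^4}\norm{\p_jV}_{X^3}$. Since $\av{\p_jV}=0$, Lemma~\ref{Ldamp} shows that $E(\p_jV)$ decays exponentially. This gives \eqref{per}, and a continuity argument finishes the proof.
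\end{proof}

\emph{Ansatz.} We glue the far fields with the fixed cut-off:
\[
\Vt=(\tilde\phi,\tilde\zeta):=V_-+\chi(x_3)(V_+-V_-),\qquad \tilde\rho:=1+\tilde\phi,\qquad\tilde u:=U+\tilde\zeta .
\]
Its error in \eqref{eqV} is $\Rc:=\Lc_{\tilde u}\Vt-A(\tilde\phi)\Dc\Vt-\Kc(\Vt)$, and
\begin{equation}\label{res}
|\Vt|_4+\norm{\Rc}_{Y^3(\Omega)}\lesssim\e e^{-\alpha t}.
\end{equation}
Indeed, for $\pm x_3>1$ we have $\Vt=V_\pm$, and so $\Rc=d\cdot\nabla V_\pm-\Kc(V_\pm)$. By \eqref{prod}, \eqref{Ubd} and \eqref{per}, the $Y^3$ norm of this is $\lesssim(t+\Lambda)^{1/4}\e\Lambda^{-1/4}e^{-2\alpha t}\lesssim\e e^{-\alpha t}$. On the bounded region $|x_3|<2$ no cancellation is needed. Each term of $\Rc$ contains $V_\pm$ or one of its derivatives as a factor, and $\norm{\p_tV_\pm}_{Y^3}\lesssim\norm{V_\pm}_{H^4}$ by the equation.

\section{Reformulated Problems}\label{S3}

The remainder $h=(h_0,\mathbf h):=V-\Vt$ satisfies
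\begin{equation}\label{eqh}
\Lc_uh=A(\phi)\Dc h+\Kc(V)-\Kc(\Vt)+\Ec,\qquad
\Ec:=\big(A(\phi)-A(\tilde\phi)\big)\Dc\Vt-\mathbf h\cdot\nabla\Vt-\Rc .
\end{equation}
This is a transport equation coupled with a parabolic system. The background is bounded in $|\cdot|_4$ and the source $\Rc$ is bounded in $Y^3$, so the classical iteration of \cite{MN} applies. It gives the following \emph{local existence} statement: if $\e$ and $\norm{h(t_0)}_{H^3}$ are small, then \eqref{eqh} has a solution in $C_tH^3(\Omega)\cap L^2_tX^3(\Omega)$ on $[t_0,t_0+T_0]$, with $T_0>0$ independent of $t_0$. In this section and the next, $h$ is such a solution on $[0,T]$, with $\norm h_{H^3}$ small.

\medskip
\emph{Anti-derivatives.} Choose any anti-derivative $(\Phi,\Psi)(\cdot,0)$ of $(\rho-1,m-U)^\flat(\cdot,0)$, and extend it to $t>0$ by integrating the flux in time:
\begin{equation}\label{flux}
\p_t\Phi=-m_3^\flat,\qquad \p_t\Psi=-\big(u_3m+(p(\rho)-p(1))e_3\big)^\flat+\Gamma\p_3\zeta^\flat .
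\end{equation}
By \eqref{NS} and $\p_tU=\Gamma U''$, we have $\p_3(\Phi,\Psi)=(\rho-1,m-U)^\flat$ for all $t$. Set
\[
W=(\Phi,Z):=(\Phi,\Psi-U\Phi),\qquad \Bc W:=\big(\p_3Z_3,\ c^2\p_3\Phi\,e_3-\Gamma\p_3^2Z\big).
\]

\begin{Lem}\label{Lanti}
With $Q(V):=-\rho\zeta_3\zeta-(p(\rho)-p(1)-c^2\phi)e_3-\Gamma\p_3(\phi\zeta)$, we have
\begin{equation}\label{eqW}
(\phi,\rho\zeta)^\flat=\p_3W+(0,U'\Phi),\qquad
(\p_t+\Bc)W=\big(0,\ \mu U'\p_3\Phi+Q(V)^\flat\big).
\end{equation}
The same holds for the periodic solutions, with $\pm\ub$ in place of $U$.
\end{Lem}

\begin{proof}
The first identity follows from $\rho\zeta=m-U-\phi U$. In particular $m_3^\flat=\p_3Z_3$, which gives the equation for $\Phi$. Since $u_3m-m_3U=\rho\zeta_3\zeta$,
\[
\p_tZ=-\big(\rho\zeta_3\zeta+(p(\rho)-p(1))e_3\big)^\flat+\Gamma\p_3\zeta^\flat-\mu U''\Phi .
\]
Now insert $\zeta^\flat=\p_3Z+U'\Phi-(\phi\zeta)^\flat$. The two terms $\mu U''\Phi$ cancel.
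\end{proof}

It remains to fix the initial anti-derivatives. Let $R=(R_0,\mathbf R)$ be the periodic anti-derivative of $(v_0,w_0)^\flat$ with zero average, and let
\[
I:=\int_{-\infty}^{x_3}(\bar\phi_0,\bar\psi_0)^\flat\,dy,\qquad J_\pm:=\int_0^\infty\av{Q(V_\pm)}\,dt .
\]
As $\av{\phi_\pm}=\av{\rho_\pm\zeta_{3\pm}}=0$, we have $\av{Q(V_\pm)}=p(1)e_3-\av{f_\pm}$. Hence, by \eqref{per},
\begin{equation}\label{MJ}
M=I(+\infty)+(0,J_+-J_-),\qquad |J_\pm|\lesssim\norm{(v_0,w_0)}_{H^4}^2,\qquad |M|\lesssim\e .
\end{equation}
For the solution itself we take $(\Phi,\Psi)(0)=R+I-(0,J_-)$. For the periodic solutions we take $R-(0,J_\pm)$, and call the resulting functions $W_\pm$. They are periodic, and by \eqref{eqW}
\[
\p_3W_\pm=(\phi_\pm,\rho_\pm\zeta_\pm)^\flat,\qquad \av{W_\pm}(t)=-\Big(0,\int_t^\infty\av{Q(V_\pm)}\,ds\Big).
\]
Therefore $\Wt:=W_-+\chi(x_3)(W_+-W_-)$ satisfies $|\Wt|_4\lesssim\e e^{-\alpha t}$.

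\medskip
\emph{Three steps.} The function $W-\Wt$ need not vanish at $x_3=+\infty$. We remove its limit with steps that move at the characteristic speeds. Let
\[
\chi_k:=\chi\Big(\frac{x_3-kct}{\sqrt{1+t}}\Big)\quad(k=0,\pm1),\qquad a_\pm:=\frac12\Big(M_0\pm\frac{M_3}c\Big),\qquad M_\perp:=(M_1,M_2,0),
\]
and define
\begin{equation}\label{defS}
S:=a_+\chi_1\,(1,ce_3)+a_-\chi_{-1}\,(1,-ce_3)+\chi_0\,(0,M_\perp-M_0U),\qquad P:=W-\Wt-S .
\end{equation}
By \eqref{eqW},
\begin{align}
(\p_t+\Bc)P&=(0,g)+F,\qquad g:=\mu U'\p_3(P_0+S_0),\label{eqP}\\
h^\flat&=\p_3(P+S)+\big(0,U'(P_0+S_0)\big)+G,\label{hP}
\end{align}
where
\begin{align*}
F&=\big(0,(Q(V)-Q(\Vt))^\flat+\mu U'\p_3\Wt_0\big)+\big\{(0,Q(\Vt)^\flat)-(\p_t+\Bc)\Wt\big\}-(\p_t+\Bc)S,\\
G&=\big(0,U'\Wt_0-(\phi\zeta-\tilde\phi\tilde\zeta)^\flat\big)+\big\{\p_3\Wt-(\tilde\phi,\tilde\rho\tilde\zeta)^\flat\big\}.
\end{align*}

\begin{Lem}\label{Lerr}
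We have
\begin{gather}
\norm{h(0)}_{H^3(\Omega)}+\norm{P(0)}_{H^2(\R)}\lesssim\e,\label{init}\\
\norm F_{H^2(\R)}+\norm G_{H^2(\R)}\lesssim\e e^{-\alpha t}+|M|(1+t)^{-3/4}+|h|_3\norm h_{H^3}.\label{FG}
\end{gather}
\end{Lem}

\begin{proof}
Put $\check I:=I-\chi I(+\infty)$. At $t=0$ the definitions and \eqref{MJ} give
\[
h_0=\bar\phi_0,\qquad \rho\mathbf h=\bar\psi_0-\bar\phi_0\tilde u-v_0d,\qquad
P=\check I-(0,\ \check I_0U+R_0d).
\]
Hardy's inequality $\norm{\int_x^\infty f}_{L^2(0,\infty)}\le2\norm{xf}_{L^2(0,\infty)}$, used on both half-lines, gives $\norm{\check I}_{H^2}\lesssim\e$. By \eqref{Ubd}, $\norm{v_0d}_{H^3}+\norm{R_0d}_{H^2}\lesssim\Lambda^{1/4}\norm{(v_0,w_0)}_{H^4}\le\e$. This proves \eqref{init}.

The two expressions in braces vanish for $|x_3|>1$, where $(\Vt,\Wt)=(V_\pm,W_\pm)$. By \eqref{per} and $(\p_t+\Bc)W_\pm=(0,Q(V_\pm)^\flat)$, their $H^2$ norms are therefore $\lesssim\e e^{-\alpha t}$. The same bound holds for $U'\Wt_0$ and $U'\p_3\Wt_0$. Since $Q$ vanishes to second order and contains at most one derivative,
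\[
\norm{Q(V)-Q(\Vt)}_{H^2}+\norm{\phi\zeta-\tilde\phi\tilde\zeta}_{H^2}\lesssim(|\Vt|_3+|h|_3)\norm h_{H^3}.
\]
Finally, $(\p_t+\Bc)S$ is a linear combination of $(\p_t+kc\p_3)\chi_k$, $\p_3^2\chi_k$ and $U'\p_3\chi_0$, with coefficients that are $O(|M|)$ together with their derivatives. Each of these functions is $O((1+t)^{-1})$, as are its derivatives, and is supported in an interval of length $2\sqrt{1+t}$. Hence $\norm{(\p_t+\Bc)S}_{H^2}\lesssim|M|(1+t)^{-3/4}$.
\end{proof}

By \eqref{flux}, $\Phi$ is bounded on $\R\times[0,T]$. So \eqref{hP} gives $\p_3P\in C_tH^1$, and then \eqref{eqP} gives $\p_tP\in C_tL^2$. In view of \eqref{init}, $P\in C_tH^2$, and Duhamel's formula applies to \eqref{eqP}.

We can now state the a priori estimate. Let
\[
\omega(t):=\e(1+t)^{-3/4}+|M|(1+t)^{-1/2},\qquad
N(t):=(1+t)^{-1/4}\norm h_{L^2}+\norm h_{L^\infty}+\norm{\nabla h}_{H^2}.
\]

\begin{Prop}\label{Pap}
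There are constants $\delta\in(0,1)$ and $C_*,\alpha_0>0$ with the following property. Suppose that $K\ge1$, $K^2\e+K\Lambda^{-1/2}\le\delta$, and $N\le K\omega$ on $[0,T]$. Then on $[0,T]$,
\[
N\le C_*\omega,\qquad \norm{h^\sharp}_{L^\infty}\le C_*\e e^{-\alpha_0t},\qquad \norm P_{L^2}\le C_*\e(1+t)^{1/4}.
\]
\end{Prop}

For functions on $\R$ we use the seminorms
\[
[f]_0:=\norm f_{L^2},\quad [f]_1:=\norm f_{L^\infty},\quad [f]_2:=\norm{f'}_{L^2},\quad [f]_3:=\norm{f'}_{L^\infty}+\norm{f''}_{L^2}.
\]
The following linear estimates are proved in Appendix~\ref{AB}.

\begin{Lem}\label{Llin}
For $l=0,1,2,3$ and $t>0$,
\[
[e^{-t\Bc}f]_l\lesssim(1+t)^{-l/4}\norm f_{H^2},\qquad
[e^{\mu t\p_3^2}f]_l\lesssim t^{-l/4-1/12}\norm f_{W^{1,3/2}}.
\]
\end{Lem}

\section{A Priori Estimates}\label{S4}

We prove Proposition~\ref{Pap}. No implicit constant below depends on $K$ or $T$. The hypotheses and $|M|\lesssim\e$ give
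\begin{equation}\label{small}
|h|_3\lesssim N\le K\omega,\qquad \norm h_{H^3}\lesssim K(1+t)^{1/4}\omega\lesssim K\e\le\delta .
\end{equation}

\subsection{Estimates of the Zero Mode}

Insert \eqref{small} into \eqref{FG}. Since $K^2\e\le1$, we obtain
\begin{equation}\label{FG2}
\norm F_{H^2}+\norm G_{H^2}\lesssim\e(1+t)^{-5/4}+|M|(1+t)^{-3/4}\le\omega .
\end{equation}
The vector $g$ in \eqref{eqP} is parallel to $\ub$, and on such components $e^{-t\Bc}$ is the heat semigroup. Thus $P=P^F+(0,P^g)$, where
\[
P^F=e^{-t\Bc}P(0)+\int_0^te^{-(t-s)\Bc}F(s)\,ds,\qquad P^g=\int_0^te^{\mu(t-s)\p_3^2}g(s)\,ds .
\]
By Lemma~\ref{Llin}, \eqref{init} and \eqref{FG2}, for $0\le l\le3$,
\[
[P^F]_l\lesssim\e(1+t)^{-\frac l4}+\int_0^t(1+t-s)^{-\frac l4}\Big(\frac{\e}{(1+s)^{5/4}}+\frac{|M|}{(1+s)^{3/4}}\Big)ds\lesssim(1+t)^{\frac{3-l}4}\omega .
\]
For $1\le l\le 3$, \eqref{defS} gives directly $[S]_l\lesssim|M|(1+t)^{(1-l)/4}\le(1+t)^{(3-l)/4}\omega$.

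The term $g$ involves only $P_0=P_0^F$ and $S_0$, which have just been estimated. So H\"older's inequality and \eqref{Ubd} give
\[
\norm g_{W^{1,3/2}}\lesssim\big(\norm{U'}_{W^{1,3/2}}+\norm{U'}_{L^6}\big)[P_0+S_0]_3\lesssim(1+t)^{-1/6}\omega .
\]
Since $\frac l4+\frac1{12}<1$ and $\frac16+\frac34<1$, Lemma~\ref{Llin} yields
\[
[P^g]_l\lesssim\int_0^t(t-s)^{-\frac l4-\frac1{12}}(1+s)^{-\frac16}\omega(s)\,ds\lesssim(1+t)^{\frac{3-l}4}\omega(t).
\]
The case $l=0$ gives $\norm P_{L^2}\lesssim(1+t)^{3/4}\omega\lesssim\e(1+t)^{1/4}$. The other cases give
\[
[P+S]_1\lesssim(1+t)^{1/2}\omega,\qquad [P+S]_2\lesssim(1+t)^{1/4}\omega,\qquad [P+S]_3\lesssim\omega .
\]
We insert these into \eqref{hP} and use \eqref{Ubd} and \eqref{FG2}. The result is
\begin{equation}\label{zero}
(1+t)^{-1/4}\norm{h^\flat}_{L^2}+\norm{h^\flat}_{L^\infty}+\norm{\p_3h^\flat}_{L^2}\lesssim\omega .
\end{equation}

\subsection{Estimates of the Derivatives and of the Non-Zero Mode}

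Fix $j\in\{1,2,3\}$. Let $\iota=1$ if $j=3$, and $\iota=0$ otherwise. Differentiating \eqref{eqh} gives
\begin{equation}\label{eqdh}
\Lc_u\p_jh=A(\phi)\Dc\p_jh+\big(\p_j[A(\phi)]\Dc h-\p_ju\cdot\nabla h\big)+\p_j\big(\Kc(V)-\Kc(\Vt)\big)+\p_j\Ec .
\end{equation}
We bound the four terms on the right in $Y^2$, using \eqref{prod}, \eqref{res} and \eqref{small}.
\begin{itemize}
\item The first is $\lesssim|\phi|_2\norm{\p_jh}_{X^2}\lesssim\delta\norm{\p_jh}_{X^2}$.

\item We have $\p_j(\phi,u)=\p_jh+\p_j\Vt+\iota\,(0,U')$ and $\norm{\Dc h}_{Y^2}\lesssim\norm{\nabla h}_{H^2}\le N$. So the second is
\[
\lesssim\big(\norm{\p_jh}_{H^2}+\e e^{-\alpha t}+\iota\Lambda^{-1/2}\big)N .
\]

\item We have $\Kc(V)-\Kc(\Vt)=-\big(0,\ h_3U'+\mu h_0U''/(\rho\tilde\rho)\big)$. The derivative falls on $h$, on $\rho\tilde\rho$, or, if $j=3$, on $U'$ or $U''$. So the third is
\[
\lesssim\Lambda^{-1/2}\norm{\p_jh}_{H^1}+\norm h_{H^2}\big(\norm{\p_jh}_{H^2}+|\Vt|_3\big)+\iota\,\norm{U''}_{H^2}|h|_2 .
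\]

\item The fourth is $\lesssim\norm\Ec_{Y^3}\lesssim|\Vt|_4\norm h_{H^3}+\norm\Rc_{Y^3}\lesssim\e e^{-\alpha t}$.
\end{itemize}
Since $N\lesssim\delta$, $\norm{U''}_{H^2}\lesssim\Lambda^{-1/2}\le\delta$ and $\Lambda^{-1/2}N\le\omega$, these bounds add up to
\[
\norm{\Lc_u\p_jh}_{Y^2}\lesssim\delta\norm{\p_jh}_{X^2}+\e e^{-\alpha t}+\iota\,\omega .
\]
Moreover $|\nabla u|_2\lesssim\delta$, and \eqref{zero} gives $\norm{(\p_jh)^\flat}_{L^2}\lesssim\iota\,\omega$. If $\delta$ is small, Lemma~\ref{Ldamp} with $k=2$ therefore gives, for some $\kappa'>0$,
\[
\frac d{dt}E(\p_jh)+\kappa'E(\p_jh)\lesssim\e^2e^{-2\alpha t}+\iota\,\omega^2 .
\]
By Gronwall's lemma and \eqref{init}, there is $\alpha_0\in(0,\alpha)$ such that
\begin{equation}\label{der}
\norm{(\p_1h,\p_2h)}_{H^2}\lesssim\e e^{-\alpha_0t},\qquad \norm{\p_3h}_{H^2}\lesssim\omega .
\end{equation}
Sobolev's inequality and Poincar\'e's inequality on $\T^2$ now give
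\[
\norm{h^\sharp}_{L^\infty}\lesssim\norm{h^\sharp}_{H^2}\lesssim\norm{(\p_1h,\p_2h)}_{H^2}\lesssim\e e^{-\alpha_0t}\lesssim\omega .
\]
Together with \eqref{zero} and \eqref{der}, this yields $N\lesssim\omega$. Proposition~\ref{Pap} is proved.\qed

\section{Decay Rates}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T1}]
\emph{Existence and upper bounds.} We may assume $\e>0$. By \eqref{init}, $N(0)\le C_1\omega(0)$ for some constant $C_1\ge1$. Fix $K=2\max(C_1,C_*)$, and then choose $\e_0$ and $\Lambda_0$ with $K^2\e_0+K\Lambda_0^{-1/2}\le\delta$. Proposition~\ref{Pap} improves $N\le K\omega$ to $N\le K\omega/2$. By local existence and continuity, $h$ is global and the conclusions of the proposition hold for all $t\geq0$. As $V=h+\Vt$, \eqref{dec0} and \eqref{dec1} follow from these and \eqref{res}. The functions $V$ and $\nabla V$ are bounded and H\"older continuous, so the solution is classical by interior parabolic regularity.

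\smallskip
\emph{Uniqueness.} Let $(\rho^*,u^*)$ be another solution in the stated class. Then $(a,b)=(\rho^*-\rho,u^*-u)$ solves
\begin{align*}
\p_ta+u^*\cdot\nabla a&=-\rho^*\dv b-b\cdot\nabla\rho-a\dv u,\\
\rho^*(\p_tb+u^*\cdot\nabla b)-\Delta_*b&=-\nabla\big(p(\rho^*)-p(\rho)\big)-a(\p_tu+u\cdot\nabla u)-\rho^*b\cdot\nabla u .
\end{align*}
Here $\p_tu\in L^2(0,T;L^\infty)$ for every $T$, because $h\in L^2_tX^3$. Test with $\varphi\,(a,b)$, where $\varphi=e^{-\sqrt{1+|x|^2}}$, and integrate the pressure term by parts. The terms containing $\nabla b$ are absorbed by the viscosity. Gronwall's lemma for $\int_{\R^3}\varphi(a^2+\rho^*|b|^2)$ then gives $(a,b)=0$.

\smallskip
\emph{Lower bound.} Let $M\ne0$. If $a_\pm\ne0$ for one of the signs, take $f=\Phi$, $x_*=\pm ct$ and $j_*=|a_\pm|$. Otherwise $M_0=M_3=0$, so $S_0=0$ and $M_i\neq0$ for $i=1$ or $2$. In this case take $f=\Psi_i=Z_i+U_i\Phi$, $x_*=0$ and $j_*=|M_i|$.

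Fix $\ell\ge1$ and put $r=\ell\sqrt{1+t}$. By \eqref{defS} and Proposition~\ref{Pap}, for large $t$ the function $f$ is a sum of three terms:
\begin{itemize}
\item a function that is constant on each of the intervals $x_*+[r,2r]$ and $x_*-[r,2r]$, the two constants differing by $j_*$;
\item a function with $L^2$ norm $\lesssim\e(1+t)^{1/4}$;
\item a function with $L^\infty$ norm $\lesssim\e e^{-\alpha t}$.
\end{itemize}
Comparing the averages of $f$ over the two intervals, we get
\[
3r\norm{\p_3f}_{L^\infty}\ge j_*-C\e\ell^{-1/2}-C\e e^{-\alpha t}.
\]
With $\ell$ large, this gives $\liminf t^{1/2}\norm{\p_3f}_{L^\infty}>0$. On the other hand, $\p_3f$ is a component of $(\phi,\zeta+\phi U+\phi\zeta)^\flat$, and $\norm{\phi\zeta}_{L^\infty}=O(t^{-1})$. This proves \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The periodic solutions do not depend on $\Lambda$, and the bound on $M$ is in \eqref{MJ}. Pass to the moving frames by setting $V^*_\pm(x,t):=V_\pm(x\pm\ub t,t)$. Both functions solve \eqref{eqV} with $U=0$, and their initial values are
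\[
V_\pm^*(0)=\Big(v_0,\ \frac{w_0\mp v_0\ub}{1+v_0}\Big).
\]

(i) If $v_0=0$, then $V_+^*=V_-^*$ by uniqueness. Hence $J_+=J_-$ and $M=0$.

(ii) Say $i=1$. By \eqref{mass}, \eqref{per} and $\av{\phi_\pm}=0$,
\begin{equation}\label{M3}
M_3=\int_0^\infty\Big(\av{\zeta_{3-}^2}-\av{\zeta_{3+}^2}+\frac{p''(1)}2\big(\av{\phi_-^2}-\av{\phi_+^2}\big)\Big)dt+O(|\eta|^3).
\end{equation}
Let $\Lc_0$ denote $\Lc_u$ with $u=0$. By \eqref{eqV} and \eqref{per}, $\norm{\Lc_0(\eta^{-1}V^*_\pm)}_{L^2}\lesssim|\eta|e^{-\alpha t}$. The flow of $\Lc_0(a,b)=0$ does not increase $c^2\norm a_{L^2}^2+\norm b_{L^2}^2$. So, as $\eta\to0$, $\eta^{-1}V_\pm^*(t)$ converges in $L^2$ to the solution $y_\pm(t)$ of
\[
\Lc_0y_\pm=0,\qquad y_+(0)=(1,0)\cos2\pi x_1,\qquad y_-(0)=(1,2\ub)\cos2\pi x_1 .
\]
These solutions depend only on $(x_1,t)$, and their last components vanish. Their first two components solve
\[
\p_ta+\p_1b_1=0,\qquad \p_tb_1+c^2\p_1a=\tilde\mu\p_1^2b_1 .
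\]
This system preserves the parity classes (even, odd) and (odd, even) of $(a,b_1)$. Hence the densities of $y_+$ and $y_-$ have the form
\[
n(t)\cos2\pi x_1\qquad\text{and}\qquad n(t)\cos2\pi x_1+q(t)\sin2\pi x_1,
\]
with the same $n$ and with $q'(0)=4\pi\ub_1\ne0$. By \eqref{per}, dominated convergence applies in \eqref{M3}, and
\[
\lim_{\eta\to0}\frac{M_3}{\eta^2}=\frac{p''(1)}4\int_0^\infty q(t)^2\,dt>0 .\qedhere
\]
\end{proof}

\begin{Rem}\label{Rgal}
The Galilean identity in Remark~\ref{Rfalse} becomes true if \eqref{ic} is replaced by
\[
\rho(0)=1+v_0,\qquad m(0)=(1+v_0)U(0)+w_0,
\]
with far-field data $(1+v_0,\ \pm(1+v_0)\ub+w_0)$. For these data the rate $t^{-3/4}$ always holds, provided the wave is translated by the constant
\[
\sigma=\frac12\int_\R R_0\,\p_3\theta(x_3,0)\,dx_3=O(\e\Lambda^{-1/4}).
\]
Indeed, now $J_+=J_-$. Run the proof with $U_\sigma=U(\cdot-\sigma)$ in place of $U$ and with $M=0$. Take $W_\pm(0)=R-(0,J_-)$ and $W(0)=W_\pm(0)+(0,Z_*)$, where, at $t=0$,
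\[
Z_*=R_0(U-U_\sigma)+\int_{-\infty}^{x_3}(U-U_\sigma-R_0U')\,dy .
\]
This choice satisfies the first identity in \eqref{eqW}. The integrand is $O(\e\Lambda^{-3/4}e^{-y^2/(C\Lambda)})$, and its integral over $\R$ vanishes by the choice of $\sigma$. Hence $P(0)=(0,Z_*)$ and $h(0)=(0,U-U_\sigma)$ satisfy \eqref{init}. The rest of the proof of \eqref{dec0} and \eqref{dec1} is unchanged.
\end{Rem}

\appendix

\section{The Damping Inequality}\label{AA}

\begin{proof}[Proof of Lemma~\ref{Ldamp}]
The computations below are justified by Friedrichs mollifiers. Write $y=(a,b)$, $(a_\beta,b_\beta)=\p^\beta y$, and
\[
r:=\big(\delta_0\norm y_{X^k}+\norm{\Lc_uy}_{Y^k}\big)\norm y_{X^k}.
\]
For $|\beta|\le k$ we have $\Lc_u\p^\beta y=\p^\beta\Lc_uy-[\p^\beta,u\cdot\nabla]y$. The commutator is a sum of terms $\p^{\beta'}(\p_iu\cdot\nabla\p^{\beta''}y)$ with $|\beta'|+|\beta''|=|\beta|-1$. By \eqref{prod}, its $L^2$ norm is $\lesssim\delta_0\norm y_{H^k}$. Also $\norm{\dv u}_{L^\infty}\lesssim\delta_0$.

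Test this equation with $(c^2a_\beta,b_\beta)$ and sum over $|\beta|\le k$. When $|\beta|=k$, move one derivative from the velocity part of $\p^\beta\Lc_uy$ to $b_\beta$. The acoustic terms cancel, and $\mu+\lambda\ge0$, so
\begin{equation}\label{A1}
\frac d{dt}\big(c^2\norm a_{H^k}^2+\norm b_{H^k}^2\big)+2\mu\norm{\nabla b}_{H^k}^2\le Cr .
\end{equation}
For $|\beta|\le k-1$, the equations for $b_\beta$ and $\nabla a_\beta$ give
\[
\frac d{dt}\int b_\beta\cdot\nabla a_\beta+c^2\norm{\nabla a_\beta}_{L^2}^2=\int\Delta_*b_\beta\cdot\nabla a_\beta+\norm{\dv b_\beta}_{L^2}^2+O(r),
\]
since the two transport terms combine into $\int(\dv u)\,b_\beta\cdot\nabla a_\beta$. Hence
\begin{equation}\label{A2}
\frac d{dt}\sum_{|\beta|\le k-1}\int b_\beta\cdot\nabla a_\beta+\frac{c^2}2\norm{\nabla a}_{H^{k-1}}^2\le C\norm{\nabla b}_{H^k}^2+Cr .
\end{equation}
Add a small fixed multiple of \eqref{A2} to \eqref{A1}. This produces $E\sim\norm y_{H^k}^2$ and $\kappa_1>0$ with
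\[
\frac d{dt}E+\kappa_1\big(\norm{\nabla a}_{H^{k-1}}^2+\norm{\nabla b}_{H^k}^2\big)\le Cr .
\]
By Poincar\'e's inequality, $\norm y_{X^k}^2\lesssim\norm{\Pi y}_{L^2}^2+\norm{\nabla a}_{H^{k-1}}^2+\norm{\nabla b}_{H^k}^2$. For small $\delta_0$, Young's inequality applied to $r$ completes the proof.
\end{proof}

\section{Linear Decay in One Dimension}\label{AB}

\begin{proof}[Proof of Lemma~\ref{Llin}]
We claim that the symbol of $e^{-t\Bc}$ is bounded by $Ce^{-\kappa t\xi^2/(1+\xi^2)}$ for some $\kappa>0$. This is clear for $Z_1$ and $Z_2$, which solve the heat equation. The Fourier transform $(a,b)$ of $(\Phi,Z_3)$ solves $\dot a=-i\xi b$ and $\dot b=-ic^2\xi a-\tilde\mu\xi^2b$. For small fixed $\eta>0$, the quantity
\[
\mathsf e:=c^2|a|^2+|b|^2+\frac{\eta}{1+\xi^2}\operatorname{Re}(i\xi a\bar b)\sim|a|^2+|b|^2
\]
satisfies
\[
\dot{\mathsf e}=-2\tilde\mu\xi^2|b|^2+\frac{\eta\xi^2}{1+\xi^2}\Big(|b|^2-c^2|a|^2-\tilde\mu\operatorname{Re}(i\xi a\bar b)\Big)\le-\frac{2\kappa\xi^2}{1+\xi^2}\,\mathsf e .
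\]
This proves the claim. By Plancherel's theorem, $\norm{\p_3^je^{-t\Bc}f}_{L^2}\lesssim(1+t)^{-j/2}\norm f_{H^2}$ for $j=0,1,2$. The first estimate now follows from $\norm f_{L^\infty}^2\le2\norm f_{L^2}\norm{f'}_{L^2}$.

For the heat semigroup, Young's convolution inequality gives
\[
\norm{\p_3^je^{\mu t\p_3^2}f}_{L^q}\lesssim t^{-\frac j2-\frac13+\frac1{2q}}\norm f_{L^{3/2}},\qquad q\in\{2,\infty\}.
\]
This covers every term of the second estimate except the second derivative in $[\,\cdot\,]_3$. For that term we may also let one derivative fall on $f$, and we obtain
\[
\norm{\p_3^2e^{\mu t\p_3^2}f}_{L^2}\lesssim\min\big(t^{-13/12},t^{-7/12}\big)\norm f_{W^{1,3/2}}\le t^{-5/6}\norm f_{W^{1,3/2}}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS} J.-F. Coulombel and P. Secchi, \emph{Nonlinear compressible vortex sheets in two space dimensions}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008), 85--139.

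\bibitem{DUYZ} R. Duan, S. Ukai, T. Yang and H. Zhao, \emph{Optimal convergence rates for the compressible Navier--Stokes equations with potential forces}, Math. Models Methods Appl. Sci. \textbf{17} (2007), 737--758.

\bibitem{HLWX} F. Huang, R. Li, X. Wu and L. Xu, \emph{Nonlinear stability of planar contact waves for the 3-D compressible Navier--Stokes equations in the whole space}, arXiv:2611.09485.

\bibitem{HXXY} F. Huang, Z. Xin, L. Xu and Q. Yuan, \emph{Nonlinear asymptotic stability of compressible vortex sheets with viscosity effects}, arXiv:2308.06180 (August 2023).

\bibitem{HXY} F. Huang, Z. Xin and T. Yang, \emph{Contact discontinuity with general perturbations for gas motions}, Adv. Math. \textbf{219} (2008), 1246--1297.

\bibitem{LL} J. Li and Z. Liu, \emph{Stability and optimal decay of viscous contact waves under large perturbations}, arXiv:2611.11528.

\bibitem{LWX} L. Liu, S. Wang and L. Xu, \emph{Optimal decay rates to the contact wave for 1-D compressible Navier--Stokes equations}, arXiv:2310.12747.

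\bibitem{Liu} T.-P. Liu, \emph{Nonlinear stability of shock waves for viscous conservation laws}, Mem. Amer. Math. Soc. \textbf{56} (1985), no. 328.

\bibitem{LX} T.-P. Liu and Z. Xin, \emph{Pointwise decay to contact discontinuities for systems of viscous conservation laws}, Asian J. Math. \textbf{1} (1997), 34--84.

\bibitem{MZ} C. Mascia and K. Zumbrun, \emph{Stability of large-amplitude viscous shock profiles of hyperbolic-parabolic systems}, Arch. Ration. Mech. Anal. \textbf{172} (2004), 93--131.

\bibitem{MN} A. Matsumura and T. Nishida, \emph{The initial value problem for the equations of motion of viscous and heat-conductive gases}, J. Math. Kyoto Univ. \textbf{20} (1980), 67--104.

\bibitem{Miles} J. W. Miles, \emph{On the disturbed motion of a plane vortex sheet}, J. Fluid Mech. \textbf{4} (1958), 538--552.

\bibitem{SK} Y. Shizuta and S. Kawashima, \emph{Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation}, Hokkaido Math. J. \textbf{14} (1985), 249--275.

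\bibitem{XYY} Z. Xin, Q. Yuan and Y. Yuan, \emph{Asymptotic stability of shock profiles and rarefaction waves under periodic perturbations for 1-D convex scalar viscous conservation laws}, Indiana Univ. Math. J. \textbf{70} (2021), 2295--2349.

\bibitem{YZZ} H. Yin, L. Zhang and L. Zhu, \emph{Large time asymptotic behavior of the compressible Navier--Stokes equations in partial space-periodic domains}, arXiv:1409.0708.

\end{thebibliography}

\end{document}
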